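# A short proof of the Kriegk–Van den Bergh theorem on Manin's bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegk and Van den Bergh proved that, for a distributive $N$-homogeneous algebra $A$, the comodules over Manin's bialgebra $\underline{\mathrm{end}}(A)$ form a monoidal quotient of the category of commutative cubes of vector spaces. Their proof determines the structure of the algebras dual to the graded pieces of $\underline{\mathrm{end}}(A)$. We give a short, self-contained proof that needs no such structure theory. The functor from cubes to comodules has an evident right adjoint, and Manin's defining relations show directly that the counit is invertible on cofree comodules.

## 1. The theorem

Let $k$ be any field, $V$ a finite-dimensional vector space, $N\ge2$, $R\subseteq V^{\otimes N}$ and $A=TV/(R)$. For $n\ge 0$ put $E_n=\{1,\dots,n-N+1\}$, which is empty if $n<N$, and
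$$R^{(n)}_i=V^{\otimes i-1}\otimes R\otimes V^{\otimes n-N-i+1}\qquad(i\in E_n).$$
The algebra $A$ is *distributive* if, for each $n$, these subspaces of $V^{\otimes n}$ generate a distributive lattice.

**Cubes.** Let $Q$ be the poset of pairs $(n,I)$ with $n\geq 0$ and $I\subseteq E_n$, where $(m,I)\le(n,J)$ means $m=n$ and $I\subseteq J$. We call $n$ the degree of $(n,I)$. Put
$$(m,I)(n,J)=(m+n,\ I\cup(m+J)),\qquad R_{(n,I)}=\bigcap_{i\in I}R_i^{(n)},$$
with $R_{(n,\emptyset)}=V^{\otimes n}$. Then $R_p\otimes R_q=R_{pq}$, and $R_q\subseteq R_p$ when $p\le q$.

Let $\mathrm{Cube}_\bullet$ be the category of functors $X$ from $Q$ to vector spaces of arbitrary dimension. Its degree $n$ part is called $\mathrm{Cube}_{n-N+1}$ in [KV]. For $x\in X_p$ and $p\le q$, write $x|_q$ for the image of $x$ in $X_q$. Let $P_p$ be the functor equal to $k$ at all $q\ge p$, with identity maps, and to $0$ elsewhere. The simple objects are the functors $S_p$, equal to $k$ at $p$ and to $0$ elsewhere. The tensor product is
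$$(X\otimes Y)_{(l,K)}=\bigoplus_{m+n=l}X_{(m,\,K\cap E_m)}\otimes Y_{(n,\,(K-m)\cap E_n)},\tag{1}$$
with unit $P_{(0,\emptyset)}$ and the associativity constraint of vector spaces.

**Manin's bialgebra.** The universal bialgebra coacting on the graded algebra $A$ is
$$H=\underline{\mathrm{end}}(A)=T(V^*\otimes V)/(R^\perp\otimes R),$$
where $(V^*\otimes V)^{\otimes n}$ is identified with $(V^{\otimes n})^*\otimes V^{\otimes n}$ (see [M], and [BDW] for $N>2$). The degree $n$ part of the ideal is $\sum_i (R_i^{(n)})^\perp\otimes R_i^{(n)}$. So, as a vector space, $H$ is presented by bilinear symbols $z(f,v)$, with $f\in(V^{\otimes n})^*$, $v\in V^{\otimes n}$ and $n\ge 0$, subject to the relations
$$z(f,v)=0\quad\text{if, for some } i,\ \ v\in R_i^{(n)}\text{ and } f \text{ vanishes on } R_i^{(n)}.\tag{2}$$

Let $\mathrm{CoMod}(H)$ be the category of all left $H$-comodules. The coaction $\delta$ on the tensor power $V^{\otimes n}$ of the comodule $V$ is given by
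$$(1\otimes f)\,\delta(v)=z(f,v).\tag{3}$$
By (2) and (3), each $R_i^{(n)}$ is a subcomodule. Hence so is each $R_p$.

**Theorem** ([KV, Proposition 1.1]). *Let $A$ be distributive. There is an exact monoidal functor $F:\mathrm{Cube}_\bullet\to\mathrm{CoMod}(H)$, with $FP_p=R_p$, which induces an equivalence of monoidal categories*
$$\mathrm{Cube}_\bullet/\mathcal S_A\ \simeq\ \mathrm{CoMod}(H).$$
*Here $\mathcal S_A$ is the localizing subcategory generated by the simple objects that $F$ kills.*

## 2. Previous work and what is new

The only proof of the full theorem that I know in the literature is the original one. (Numbers in [KV] refer to the arXiv version.) It has four stages.

1. Split comodules by degree, identify the dual of $H_n$ with the algebra $Z_n(A)$ of endomorphisms preserving all $R_i^{(n)}$, and transport the tensor product [KV, 3.1–3.3].
2. Use an adapted basis [PP, Ch. 1, Proposition 7.1] to find the primitive idempotents, radical, projectives and Hom spaces of $Z_n(A)$. Deduce a Morita equivalence with a quiver algebra [KV, 4.1–4.2].
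3. Obtain exactness of $F$ from a criterion of Polishchuk and Positselski [PP, Ch. 2, Lemma 9.1].
4. Compare $F$ with the Morita equivalence through induction and restriction [KV, 4.3].

Raedschelders and Van den Bergh [RV1, RV2] later described $\underline{\mathrm{end}}(A)$, for quadratic $A$, as a Tannakian coend, building on work of Pareigis. They used this to study its Hopf envelope for Koszul Artin–Schelter regular $A$. For the description of the comodules over $\underline{\mathrm{end}}(A)$, [RV1] refers to [KV].

**What is new here is the proof.** Stages 1, 2 and 4 are replaced by Step 2 below and the formal Step 3. No dual algebra, idempotent, radical or Morita equivalence appears, and we never compute $\mathrm{Hom}^H(R_p,R_q)$. The two results quoted from [PP] are replaced by the direct argument of Step 1, which is the only use of distributivity. The classification of simple and projective comodules, which is the input to the original proof, becomes a corollary.

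We assume only elementary facts about comodules, adjoint functors and quotient categories [G]. In particular, we use no reconstruction or comonadicity theorem.

Three ideas have precedents. The splitting in Step 1 is the classical adapted-basis argument [PP]. The first half of Step 2 is a concrete form of the coend description in [RV2, §3.2]. The passage from cofree comodules to all comodules is familiar from Beck's comonadicity theorem and from the theory of Galois comodules [B, EG]. Each is proved below in the form we need.

## 3. The proof

For a cube $X$, let $FX$ be the quotient of $\bigoplus_p R_p\otimes X_p$ by the relations
$$[r,x]_p=[r,x|_q]_q\qquad(p\le q,\ r\in R_q,\ x\in X_p).\tag{4}$$
Here $[r,x]_p$ is the class of $r\otimes x\in R_p\otimes X_p$. Since the inclusions $R_q\subseteq R_p$ are colinear, $FX$ is a comodule, with $H$ coacting on the first factor.

For a comodule $M$, define a cube $GM$ by
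$$(GM)_p=\mathrm{Hom}^H(R_p,M),$$
with restrictions as transition maps. A morphism $FX\to M$ and a morphism $X\to GM$ both amount to a family of colinear maps $R_p\otimes X_p\to M$ respecting (4). So $F$ is left adjoint to $G$, with counit
$$\varepsilon_M:FGM\to M,\qquad [r,\varphi]_p\mapsto\varphi(r).$$
In particular, $F$ preserves colimits and $G$ is left exact. From (4) we read off
$$FP_p=R_p,\qquad FS_p=R_p\Big/\sum_{q>p}R_q.$$
The inclusions $P_q\subseteq P_p$ go to the inclusions $R_q\subseteq R_p$, so $F$ is the functor $\mathcal F_A$ of [KV]. Call $p$ *admissible* if $FS_p\ne0$.

### Step 1. $F$ is exact, with kernel $\mathcal S_A$

Choose a vector space complement $C_p$ to $\sum_{q>p}R_q$ in $R_p$. Thus $C_p\neq0$ exactly when $p$ is admissible. By descending induction, $R_p=\sum_{q\ge p}C_q$.

This sum is direct. To see this, fix the degree and omit it from the notation. Suppose that $\sum_J c_J=0$ with $c_J\in C_J$ not all zero, and take $I$ minimal with $c_I\ne0$. Every other $J$ with $c_J\neq 0$ contains some $i\notin I$. By distributivity,
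$$c_I\in R_I\cap\sum_{i\notin I}R_i=\sum_{i\notin I}R_{I\cup\{i\}},$$
which contradicts the choice of $C_I$.

Write $r_q$ for the component of $r$ in $C_q$. The rule $[r,x]_p\mapsto\sum_{q\ge p}r_q\otimes x|_q$ respects (4), and is inverse to the map $c\otimes x\mapsto[c,x]_q$ for $c\in C_q$, $x\in X_q$. Hence
$$FX\cong\bigoplus_q C_q\otimes X_q\tag{5}$$
as vector spaces, naturally in $X$. So $F$ is exact, and $FX=0$ exactly when $X$ vanishes at all admissible $q$.

Since $F$ is exact and preserves direct sums, it kills $\mathcal S_A$. Conversely, suppose $FX=0$. The cube $X$ is the direct sum of its parts of fixed degree. Each part has a finite filtration by the subfunctors that retain the spaces $X_{(n,I)}$ with $|I|\ge j$. The quotients are direct sums of $S_p$ with $p$ not admissible. Hence $X\in\mathcal S_A$.

### Step 2. The counit $\varepsilon$ is an isomorphism

First let $M=H\otimes U$ be the cofree comodule on a vector space $U$. Colinear maps $R_p\to H\otimes U$ correspond bijectively to linear maps $g:R_p\to U$, by $g\mapsto(1\otimes g)\delta$. So $(GM)_p=\mathrm{Hom}_k(R_p,U)$, and $\varepsilon_M[r,g]_p=(1\otimes g)\delta(r)$. Define
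$$\sigma:H\otimes U\to FGM,\qquad z(f,v)\otimes u\mapsto[v,\ f(\cdot)u]_{(n,\emptyset)}.$$

- *$\sigma$ respects the relations (2).* If $v\in R_i^{(n)}$, then (4) lets us restrict $f$ to $R_i^{(n)}$. If this restriction is zero, the class is zero.
- *$\sigma$ is onto.* Let $p$ have degree $n$. A linear map $g:R_p\to U$ extends to a linear map $\tilde g$ on $V^{\otimes n}$, which is a finite sum of maps $f(\cdot)u$. By (4), $[r,g]_p=[r,\tilde g]_{(n,\emptyset)}$.
- *$\varepsilon_M\sigma=\mathrm{id}$.* This is (3).

So $\sigma$ is bijective, and therefore so is $\varepsilon_M$.

Now let $M$ be arbitrary. Its coaction embeds it in a cofree comodule. Embedding the cokernel in the same way gives an exact sequence
$$0\to M\to H\otimes U\to H\otimes U'.$$
The functor $FG$ is left exact by Step 1, and $\varepsilon$ is invertible on the last two terms. Hence $\varepsilon_M$ is invertible.

### Step 3. $F$ induces an equivalence

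The quotient functor $\pi:\mathrm{Cube}_\bullet\to\mathrm{Cube}_\bullet/\mathcal S_A$ is the localization at the morphisms with kernel and cokernel in $\mathcal S_A$. By Step 1, these are exactly the morphisms that $F$ inverts. So $F=\bar F\pi$ for a functor $\bar F$ on the quotient.

Step 2 gives $\bar F\circ\pi G\cong\mathrm{id}$. The unit $\eta_X:X\to GFX$ satisfies $\varepsilon_{FX}\circ F\eta_X=\mathrm{id}$. Therefore $F$ inverts $\eta_X$, and so does $\pi$. Thus $\pi\eta$ gives an isomorphism $\mathrm{id}\cong\pi G\circ\bar F$, and $\bar F$ is an equivalence.

### Step 4. The equivalence is monoidal

We have $R_p\otimes R_q=R_{pq}$ as comodules, and $X_p\otimes Y_q$ is a summand of $(X\otimes Y)_{pq}$ by (1). The formula
$$\mu:FX\otimes FY\to F(X\otimes Y),\qquad [r,x]_p\otimes[s,y]_q\mapsto[r\otimes s,\ x\otimes y]_{pq}$$
respects (4) in each variable, so it defines a natural colinear map. As it just concatenates tensors, it is associative and compatible with the unit $FP_{(0,\emptyset)}=k$.

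To invert $\mu$, let $X_p\otimes Y_q$ be one of the summands of $(X\otimes Y)_t$ in (1). Then $pq\le t$, so $R_t\subseteq R_p\otimes R_q$. Define
$$\nu\Big[\sum_a r_a\otimes s_a,\ x\otimes y\Big]_t=\sum_a\,[r_a,x]_p\otimes[s_a,y]_q\qquad(r_a\in R_p,\ s_a\in R_q).$$
For $t'\ge t$, the corresponding summand has $p'\ge p$, $q'\ge q$ and $R_{t'}\subseteq R_{p'}\otimes R_{q'}$. So the relations (4) in $FX$ and $FY$ show that $\nu$ is well defined. Clearly $\nu\mu=\mathrm{id}$, and $\mu\nu=\mathrm{id}$ is relation (4) for $pq\le t$. Thus $F$ is monoidal.

It follows that the morphisms inverted by $F$ are closed under tensor products. Hence $\otimes$ and $\mu$ descend to the localization, and $\bar F$ is an equivalence of monoidal categories. This proves the theorem. ∎

## 4. Consequences

The companion results [KV, 4.1, 4.2 and 4.4] now follow quickly. Let $Q_A\subseteq Q$ be the poset of admissible elements.

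**Corollary 1.** *Let $A$ be distributive. Then $\mathrm{CoMod}(H)$ is equivalent to the category of functors from $Q_A$ to vector spaces. The simple comodules are the $R_p/\sum_{q>p}R_q$ for $p\in Q_A$, with projective covers $R_p$. For $p,q\in Q_A$, the space $\mathrm{Hom}^H(R_q,R_p)$ is spanned by the inclusion if $q\ge p$, and is zero otherwise.*

*Proof.* Restriction of cubes to $Q_A$ is exact, and its kernel is $\mathcal S_A$ by Step 1. Its right adjoint sends $Y$ to the cube $p\mapsto\varprojlim_{q\in Q_A,\ q\ge p}Y_q$. The counit is invertible, because this limit is $Y_p$ when $p\in Q_A$. So the argument of Step 3 applies to restriction as well.

We obtain an equivalence under which $FX$ corresponds to $X|_{Q_A}$. For $p\in Q_A$, it matches $FS_p$ with the simple functor at $p$, and $R_p=FP_p$ with the representable functor at $p$. The remaining claims follow from Yoneda's lemma. ∎

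Put $W_n=R_{(n,E_n)}$, so that $W_n=V^{\otimes n}$ for $n<N$. Berger's *extra condition* says that $R_i^{(n)}\cap R_j^{(n)}\subseteq R_l^{(n)}$ whenever $i\le l\le j\le i+N-1$.

**Corollary 2.** *Fix $N$, and let $A$ be distributive. If $A$ satisfies the extra condition, the numbers $\dim W_n$ determine the monoidal category $\mathrm{CoMod}(H)$. If $N=2$, the Hilbert series of $A$ determines it.*

*Proof.* By the theorem, it suffices to determine the numbers $\dim C_p$. Since $\dim R_p=\sum_{q\ge p}\dim C_q$, they are determined by the numbers $\dim R_p$.

Let $p=(n,I)$. Under the extra condition we may fill the gap between any two elements of $I$ at distance less than $N$, without changing $R_p$. Consecutive elements of $I$ then differ by $1$ or by at least $N$, so $p$ is a product of elements $(m,E_m)$. Hence $R_p$ is a tensor product of spaces $W_m$, in a pattern that depends only on $p$ and $N$. This proves the first claim.

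For $N=2$, let the elements of $I\subseteq\{1,\dots,n-1\}$ cut $n$ into parts $m_1,\dots,m_s$. The splitting of Step 1 gives
$$\sum_{J\subseteq I}\dim C_{(n,J)}=\dim\Big(V^{\otimes n}\Big/\sum_{i\notin I}R_i^{(n)}\Big)=\prod_{a=1}^s\dim A_{m_a}.$$
This determines $\dim C_{(n,I)}$ by induction on $|I|$. ∎
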